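\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}

\title{Short proofs of the parametrizations of ideal triples\\
and quartic rings over a Dedekind domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

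\begin{abstract}
O'Dorney extended two theorems of Bhargava from $\ZZ$ to every Dedekind domain: the parametrization of balanced ideal triples by $2\times2\times2$ boxes, and that of quartic rings with a cubic resolvent by pairs of ternary quadratic forms. We give short, self-contained proofs of both, in all characteristics and with degenerate rings included. The first follows from the Cayley--Hamilton theorem and the self-duality of a quadratic order. The second follows from one identity between a Pfaffian and an associator. Neither proof uses a multiplication table.
\end{abstract}

\section{Introduction}

Gauss's composition of binary quadratic forms and the resolvent cubic of a quartic equation were both known through formulas long before they were understood in terms of rings. In 2004, Bhargava \cite{B1,B3} made each of them part of a bijection between ring-theoretic objects and orbits of integer tensors. O'Dorney \cite{OD} then proved both bijections over an arbitrary Dedekind domain $R$, and in that form they have been applied to reflection theorems \cite{ODrefl} and to $3$-torsion in class groups \cite{HS}. These are the two main theorems of \cite{OD}, and we reprove both. The terms in their statements are defined in sections \ref{sec:box} and \ref{sec:quartic}.

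\begin{thm}[\cite{OD}, Theorems 1.2 and 5.3]\label{thm:box}
Fix a fractional ideal $\fa$ of $R$. The following are in canonical bijection:
\begin{itemize}
\item equivalence classes of balanced triples $(I_1,I_2,I_3)$ of ideals in oriented quadratic $R$-algebras of type $\fa$;
\item isomorphism classes of Bhargava boxes $(M_1,M_2,M_3,\theta,\beta)$ of type $\fa$.
\end{itemize}
The lattice $M_i$ is the underlying $R$-module of $I_i$.
\end{thm}

The proofs in \cite{B1} and \cite{OD} recover the ideals from explicit cubic expressions for the eight products of their generators, whose properties are then verified. We instead divide the slices of the box by an invertible slice, a device used by Wood \cite{W2nn} for $2\times n\times n$ boxes. For $n=2$ the quotients already form a quadratic algebra over the fraction field, and all questions of integrality are settled by one determinant.

\begin{thm}[\cite{OD}, Theorem 1.4]\label{thm:quartic}
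The following are in canonical bijection:
\begin{itemize}
\item isomorphism classes of quartic $R$-algebras $Q$ equipped with a cubic resolvent ring $C$;
\item isomorphism classes of quadruples $(L,M,\theta,\phi)$ made up of a lattice $L$ of rank $3$, a lattice $M$ of rank $2$, an isomorphism $\theta:\Lambda^2M\to\Lambda^3L$, and a quadratic map $\phi:L\to M$.
\end{itemize}
Here $L=Q/R$ and $M=C/R$. Moreover, a cubic resolvent ring exists for every $Q$, and there is only one when $Q$ is a Dedekind domain.
\end{thm}

The difficulty in this theorem is the associative law. It has been handled in several ways:
\begin{itemize}
\item Hahn and Miranda \cite{HM}, studying quadruple covers of varieties, found that in trace-free coordinates its equations define the cone over the Grassmannian $\mathrm{Gr}(2,6)$; see also \cite{Dias}.
\item Bhargava \cite{B3} wrote the multiplication table over $\ZZ$ in terms of fifteen $2\times2$ minors and checked associativity by computation.
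\item Wood \cite{WQ} proved the bijection over any base scheme. She constructs $Q$ from the hypercohomology of a Koszul complex and compares the result with Bhargava's table.
\item O'Dorney \cite{OD} solved for the structure constants and matched the components of the associative law, family by family, with the Pl\"ucker relations.
\end{itemize}
The equivalence of associativity with the Pl\"ucker relations (Proposition \ref{prop:main} below) is thus known, and our contribution is its proof. A formal argument reduces the whole associative law to the condition
\[
1\wedge x\wedge y\wedge\bigl(x(yz)-y(xz)\bigr)=0.
\]
The left side turns out to be a $4\times4$ Pfaffian, that is, a single Pl\"ucker relation, and as $x,y,z$ vary these Pfaffians span all the Pl\"ucker relations. This gives both directions of the equivalence at once. In a cubic algebra the condition is empty, so the same argument yields the parametrization of cubic rings.

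\subsection{Outline}
Section \ref{sec:lattices} recalls the standard facts about lattices that we assume; no earlier parametrization is used in the proofs. Section \ref{sec:quad} contains two lemmas on quadratic orders, and section \ref{sec:box} proves Theorem \ref{thm:box}. Section \ref{sec:cubic} carries out the reduction of the associative law and treats cubic algebras, and section \ref{sec:quartic} proves Theorem \ref{thm:quartic}. The last two can be read directly after section \ref{sec:lattices}.

\section{Lattices and algebras}\label{sec:lattices}

Throughout, $R$ is a Dedekind domain with fraction field $K$, and fractional ideals are nonzero. By a \emph{lattice} we mean a torsion-free $R$-module $L$ of finite type; we put $L_K=L\otimes_RK$ and write $L^*$ for the dual. Every lattice has the form $\fb_1e_1\oplus\dots\oplus\fb_ne_n$, with the $\fb_i$ fractional ideals and the $e_i$ a basis of $L_K$ (\cite{Milnor}, \S1). In particular lattices are projective and locally free, so in checking an inclusion or a surjection we may localize and assume them free.

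A \emph{map of degree $k$} from $L$ to $M$ is an element of $\Sym^k(L^*)\otimes M$. The dual of $\Sym^2(L^*)$ is the lattice $W\subseteq L\otimes L$ of symmetric tensors. Write
\[
\hat x=x\otimes x,\qquad x\circ y=x\otimes y+y\otimes x .
\]
If $L$ has a basis $(e_i)$, then the $\hat e_i$ and the $e_i\circ e_j$ ($i<j$) form the basis of $W$ dual to the monomials. A quadratic map $\phi:L\to M$ is therefore the same as a linear map $W\to M$, which we also call $\phi$; its value at $x$ is $\phi(\hat x)$. The $\hat x$ span $W$, so quadratic and biquadratic maps are determined by their values, even when $R$ is finite.

A \emph{quadratic}, \emph{cubic} or \emph{quartic algebra} is a commutative, associative, unital $R$-algebra $Q$ that is a lattice of rank $2$, $3$ or $4$. Its elements are integral over $R$, so $Q\cap K=R$. Hence $Q/R$ is a lattice and the surjection $Q\to Q/R$ splits.

\section{Quadratic algebras}\label{sec:quad}

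Let $A$ be a quadratic algebra over $K$, with norm $N$ and with an \emph{orientation}, meaning an isomorphism $\alpha:\Lambda^2A\to K$. Put
\[
\lambda(x)=\alpha(1\wedge x),\qquad |I|=\alpha(\Lambda^2I)
\]
for $x\in A$ and for a lattice $I\subseteq A$ of rank $2$. The kernel of $\lambda$ is $K$. If $\lambda(\xi)=1$, then the pairing $\lambda(yz)$ has determinant $-1$ in the basis $1,\xi$, so it is perfect. Since multiplication by $x$ has determinant $N(x)$, we get
\begin{align}
\det\bigl(\lambda(xy_iz_j)\bigr)_{i,j=1,2}&=-N(x)\,\alpha(y_1\wedge y_2)\,\alpha(z_1\wedge z_2),\label{eq:det}\\
\alpha(x\wedge sx)&=N(x)\,\lambda(s).\label{eq:norm}
\end{align}

An \emph{order of type $\fa$} in $A$ is a quadratic $R$-subalgebra $S$ with $\lambda(S)=\fa$. As $\Lambda^2S=1\wedge S$, giving $(A,\alpha,S)$ amounts to giving a quadratic $R$-algebra $S$ and an isomorphism $\alpha:\Lambda^2S\to\fa$. Such a pair is an \emph{oriented quadratic algebra of type $\fa$}.

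\begin{lem}\label{lem:order}
Let $S\subseteq A$ be an order of type $\fa$. Then $S$ is the only such order, and it contains every $S$-submodule $J\subseteq A$ with $\lambda(J)\subseteq\fa$.
\end{lem}
\begin{proof}
Any $x$ with $\lambda(x)\in\fa$ can be written $s+k$ with $s\in S$ and $k\in K$. If $x$ lies in another order, then $k$ is integral over $R$. If $x\in J$, then $k\fa=\lambda(kS)\subseteq\lambda(J)+\lambda(S)=\fa$. In either case $k\in R$, so $x\in S$.
\end{proof}

\begin{lem}[cf.~\cite{OD}, Theorem 4.2]\label{lem:stable}
Let $I\subseteq A$ be a lattice of rank $2$ with $N(x)\fa\subseteq|I|$ for all $x\in I$. Then $A$ contains an order $S$ of type $\fa$, and $SI\subseteq I$.
\end{lem}
\begin{proof}
The ring $O=\{s\in A:sI\subseteq I\}$ embeds in $\End_RI$, so it is a lattice. It suffices to show that $\lambda(O)\supseteq\fa$, for then $\fa=\fd\lambda(O)$ with $\fd\subseteq R$, and we can take $S=R+\fd O$.

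Write $I=\fb_1e_1\oplus\fb_2e_2$, and let $s\in A$ satisfy $\lambda(s)\in\fa$. Subtracting a scalar from $s$, which leaves $\lambda(s)$ unchanged, we may assume $se_1=ce_2$ and $se_2=be_1+de_2$. For $x=x_1e_1+x_2e_2\in I$, the element
\[
x\wedge sx=(cx_1^2+dx_1x_2-bx_2^2)\,e_1\wedge e_2
\]
lies in $\Lambda^2I$ by \eqref{eq:norm}. So $c\fb_1^2$, $b\fb_2^2$ and $d\fb_1\fb_2$ are contained in $\fb_1\fb_2$, and this says that $s\in O$.
\end{proof}

\section{Ideal triples}\label{sec:box}

\begin{defn}[\cite{OD}, Definitions 5.1 and 5.2]
Let $S$ be an oriented quadratic algebra of type $\fa$. An \emph{ideal} of $S$ is an $S$-stable lattice of rank $2$ in $S_K$. Three ideals form a \emph{balanced triple} if
\[
I_1I_2I_3\subseteq S\qquad\text{and}\qquad|I_1|\,|I_2|\,|I_3|=\fa^3 .
\]
Triples are \emph{equivalent} if they differ by an isomorphism of oriented algebras and a \emph{rescaling} $I_i\mapsto\gamma_iI_i$, where $\gamma_i\in S_K^\times$ and $\gamma_1\gamma_2\gamma_3=1$.

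A \emph{Bhargava box} of type $\fa$ is a triple of lattices $M_i$ of rank $2$, together with an isomorphism $\theta:\bigotimes_i\Lambda^2M_i\to\fa^3$ and a linear map $\beta:M_1\otimes M_2\otimes M_3\to\fa$. We require $\beta$ to be \emph{nondegenerate}: no nonzero vector, inserted in any one of the three slots, makes it vanish identically. Equivalently, the three induced maps $M_j\otimes M_k\to\fa M_i^*$ have images of rank $2$.
\end{defn}

A balanced triple gives the box
\begin{equation}\label{eq:box}
M_i=I_i,\qquad\theta=\alpha^{\otimes3},\qquad\beta(x,y,z)=\lambda(xyz).
\end{equation}
It is nondegenerate because $\lambda(yz)$ is perfect, and equivalent triples give isomorphic boxes. We first invert this construction over $K$. Given a box, put $V_i=(M_i)_K$. A \emph{model} of the box is an oriented quadratic $K$-algebra $(A,\alpha)$ with linear isomorphisms $\iota_i:V_i\to A$ that carry $\theta$ to $\alpha^{\otimes3}$ and $\beta$ to $\lambda(xyz)$.

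\begin{lem}\label{lem:model}
Every box has a model. It is unique up to isomorphism and multiplication of the $\iota_i$ by units of $A$ with product $1$.
\end{lem}
\begin{proof}
Some slice $\beta(e,\cdot,\cdot)$, with $e\in V_1$, is a perfect pairing. Otherwise a basis of $V_1$ would give slices $p\otimes q$ and $p'\otimes q'$ of rank $1$ with singular sum. Then $p,p'$ or $q,q'$ would have a common kernel, contrary to nondegeneracy. So we can define $T_x\in\End V_2$ by
\begin{equation}\label{eq:T}
\beta(x,y,z)=\beta(e,T_xy,z).
\end{equation}
The map $x\mapsto T_x$ is injective, so its image $A_0$ is a plane containing $T_e=1$. By the Cayley--Hamilton theorem, $A_0$ is a quadratic algebra. It contains a nonscalar operator, so $V_2=A_0f$ for some $f$. Set
\begin{equation}\label{eq:normal}
A=A_0,\qquad\iota_1(x)=T_x,\qquad\iota_2(sf)=s\quad(s\in A_0).
\end{equation}
For each orientation $\alpha$, exactly one isomorphism $\iota_3$ gives the right $\beta$, namely the one defined by $\lambda(s\,\iota_3(z))=\beta(e,sf,z)$. Multiplying $\alpha$ by $k\in K^\times$ divides $\iota_3$ by $k$, and so multiplies the pullback of $\alpha^{\otimes3}$ by $k^3k^{-2}=k$. Hence exactly one $\alpha$ also gives the right $\theta$, and exactly one model satisfies \eqref{eq:normal}.

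Now take any model. By \eqref{eq:det}, $\iota_1(e)$ is a unit, and we rescale $\iota_1,\iota_3$ to make it $1$. Then \eqref{eq:T} reads $\iota_2(T_xy)=\iota_1(x)\iota_2(y)$. Thus $\iota_1(x)\mapsto T_x$ is an algebra isomorphism $A\to A_0$, and $A\iota_2(f)=A$. Rescaling $\iota_2,\iota_3$ to make $\iota_2(f)=1$, we arrive at \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Given a box, choose a model and put $I_i=\iota_i(M_i)$. Then
\[
|I_1|\,|I_2|\,|I_3|=\fa^3\qquad\text{and}\qquad\lambda(I_1I_2I_3)\subseteq\fa .
\]
For $x\in I_1$, formula \eqref{eq:det} gives $N(x)|I_2||I_3|\subseteq\fa^2$, that is, $N(x)\fa\subseteq|I_1|$. The same holds for $I_2$ and $I_3$. By Lemma \ref{lem:stable}, each $I_i$ is an ideal of an order of type $\fa$. By Lemma \ref{lem:order}, these are all the same order $S$, and $I_1I_2I_3\subseteq S$. So the box comes from a balanced triple.

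Any balanced triple giving this box supplies a model, and the model determines the $I_i$ and, by Lemma \ref{lem:order}, the ring $S$. By Lemma \ref{lem:model} the triple is unique up to equivalence.
\end{proof}

\section{Associativity and cubic algebras}\label{sec:cubic}

Let $L$ be a lattice of rank $n=2$ or $3$. An \emph{algebra on $L$} is an algebra $Q$ of rank $n+1$ with an identification $Q/R=L$, taken up to isomorphisms that induce the identity on $L$. A \emph{product} is any symmetric bilinear map $L\times L\to L$, written $x*y$. A splitting $Q=R\oplus L$ puts the multiplication of $Q$ in the form
\begin{equation}\label{eq:mult}
xy=c(x,y)+x*y\qquad(x,y\in L),
\end{equation}
where $c$ is a symmetric bilinear form with values in $R$. The other splittings are $x\mapsto t(x)+x$ for $t\in L^*$, and passing to one of them adds to $*$ the \emph{trivial product} $t(x)y+t(y)x$.

The products form a lattice of rank $6$ if $n=2$, and $18$ if $n=3$. The trivial ones form a saturated sublattice of rank $n$, since in a local basis $t(e_i)$ is the coefficient of $e_j$ in $t(e_i)e_j+t(e_j)e_i$ for $j\ne i$. Hence the quotient $P(L)$ is a lattice, of rank $4$ or $15$ respectively. Each algebra on $L$ has a well-defined class in $P(L)$.

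\begin{lem}\label{lem:assoc}
Taking this class is a bijection from the algebras on $L$ to the classes of products for which $a(x,y,z)=x*(y*z)-y*(x*z)$ satisfies
\begin{equation}\label{eq:star}
x\wedge y\wedge a(x,y,z)=0\qquad\text{for all }x,y,z\in L.
\end{equation}
\end{lem}
\begin{proof}
Fix a product. We must show that at most one $c$ makes \eqref{eq:mult} associative, and that one exists exactly when \eqref{eq:star} holds. The element $x(yz)-y(xz)$ lies in $R$ if and only if
\begin{equation}\label{eq:c}
a(x,y,z)=c(x,z)\,y-c(y,z)\,x .
\end{equation}
This equation determines $c$, because $n\ge2$, and it implies \eqref{eq:star}.

Conversely, assume \eqref{eq:star}. We first solve \eqref{eq:c} for a bilinear form $c$, not yet known to be symmetric. By uniqueness we may work locally, with a basis $(e_i)$. Fix $z$. By \eqref{eq:star}, $a(e_i,e_j,z)$ is a combination of $e_i$ and $e_j$. Its $e_j$-coefficient is the same for all $j\neq i$: when $n=3$, this is \eqref{eq:star} for $x=e_i$, $y=e_j+e_k$. Call this coefficient $c(e_i,z)$. Both sides of \eqref{eq:c} are alternating in $x,y$, and they now agree on the basis.

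Next, take the trace of each side of \eqref{eq:c} as an operator on $z$. The left side is a commutator, so $0=c(x,y)-c(y,x)$.

Thus \eqref{eq:mult} defines a commutative unital multiplication on $R\oplus L$, and all associators $[x,y,z]=(xy)z-x(yz)=z(xy)-x(zy)$ lie in $R$. Every bilinear multiplication satisfies Teichm\"uller's identity
\[
w[x,y,z]+[w,x,y]z=[wx,y,z]-[w,xy,z]+[w,x,yz],
\]
as one sees by expanding. Here the right side lies in $R$. So for $w,x,y,z\in L$ we have the linear relation $[x,y,z]\,w+[w,x,y]\,z=0$ in $L$. Given $z\ne0$, choose $w$ independent of $z$ to conclude that $[x,y,z]=0$.
\end{proof}

\begin{rem}
The last paragraph is a version of the trick that ends the proof of \cite{OD}, Theorem 8.3. That $c$ is determined by $*$ is familiar from \cite{Miranda,HM,B3}.
\end{rem}

\begin{thm}[\cite{DF,GGS}; cf.~\cite{WQ}, Theorem 2.1 and \cite{OD}, Theorem 7.1]\label{thm:cubic}
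Let $M$ be a lattice of rank $2$. Attaching to an algebra the map $v\mapsto v\wedge v^2$ gives a bijection from algebras on $M$ to cubic maps $M\to\Lambda^2M$.
\end{thm}
\begin{proof}
Since $\Lambda^3M=0$, Lemma \ref{lem:assoc} identifies the algebras on $M$ with all of $P(M)$. The expression $v\wedge(v*v)$ vanishes for trivial products, so it defines a linear map from $P(M)$ to the lattice of cubic maps. Both have rank $4$, so it is enough to prove surjectivity, which we do locally. For $p\in M^*$ and $u\in M$, the product $p(x)p(y)u$ gives $p(v)^2\,v\wedge u$. Every cubic monomial in two variables has this shape.
\end{proof}

\section{Quartic algebras}\label{sec:quartic}

Now let $L$ have rank $3$, so that the lattice $W$ of symmetric tensors has rank $6$.

\begin{defn}[cf.~\cite{B3}, section 3.9; \cite{OD}, Definition 8.1]
A \emph{resolvent} of an algebra $Q$ on $L$ is a lattice $M$ of rank $2$ with an isomorphism $\theta:\Lambda^2M\to\Lambda^3L$ and a quadratic map $\phi:L\to M$, such that
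\begin{equation}\label{eq:res}
x\wedge y\wedge xy=\theta\bigl(\phi(x)\wedge\phi(y)\bigr)\quad\text{in }\Lambda^3L\text{, for all }x,y\in Q.
\end{equation}
\end{defn}
These are the \emph{numerical} resolvents of \cite{OD}. The ring $C$ with $C/R=M$ is added in section \ref{ss:ring}.

We will read \eqref{eq:res} as an equality in
\[
\Omega=\Lambda^2(\Sym^2L^*)\otimes\Lambda^3L,
\]
the lattice of alternating bilinear forms $W\times W\to\Lambda^3L$, which has rank $15$. Given a product, let $\omega$ be the restriction to $W$ of the bilinear form
\begin{equation}\label{eq:omega}
(x\otimes x',\,y\otimes y')\longmapsto x\wedge y\wedge(x'*y')
\end{equation}
on $L\otimes L$. Then $\omega(\hat x,\hat y)=x\wedge y\wedge(x*y)$. This expression is skew in $x,y$, vanishes for $x=y$, and vanishes for trivial products. As the $\hat x$ span $W$, we obtain a linear map $P(L)\to\Omega$. In particular each algebra $Q$ on $L$ has a form $\omega_Q\in\Omega$.

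The next lemma will be used twice.

\begin{lem}\label{lem:span}
If $L$ is free, then $\Lambda^2(\Sym^2L^*)$ is spanned by the elements $pr\wedge qr$ with $p,q,r\in L^*$. Over a field, those with $p,q,r$ a basis suffice.
\end{lem}
\begin{proof}
Polarizing in $r$ shows that the span contains $pr\wedge qr'+pr'\wedge qr$. Taking $p=r$, we see that it contains $r^2\wedge qr'$. This accounts for the wedge of any two monomials of which one is a square. Any two other quadratic monomials in three variables have a common factor, so the first claim follows.

For the second, fix $r\ne0$. Then $pr\wedge qr$ is linear in $p\wedge q$. The $p\wedge q$ with $p\wedge q\wedge r\neq0$ make up the complement of a hyperplane in $\Lambda^2L^*$, so they span it.
\end{proof}

\begin{prop}[cf.~\cite{HM}; \cite{B3}; \cite{OD}, section 8]\label{prop:main}
The map $Q\mapsto\omega_Q$ is a bijection from algebras on $L$ to the forms in $\Omega$ of rank at most $2$ over $K$.
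\end{prop}
\begin{proof}
First, $P(L)\to\Omega$ is an isomorphism. Both lattices have rank $15$, so we need only check surjectivity, and we may assume $L$ free and $\Lambda^3L=R$. Given $p,q,r\in L^*$, choose $u\in L$ with $x\wedge y\wedge u=p(x)q(y)-q(x)p(y)$. The product $r(x)r(y)u$ has form $pr\wedge qr$, and these forms span $\Omega$ by Lemma \ref{lem:span}.

By Lemma \ref{lem:assoc}, it remains to show that a product satisfies \eqref{eq:star} exactly when its form $\omega$ has rank at most $2$. For this we may take $R=K$. Recall that an alternating form has rank at most $2$ if and only if the alternating $4$-linear form
\[
\Pf(w_1,w_2,w_3,w_4)=\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{23}\omega_{14},\qquad\omega_{ij}=\omega(w_i,w_j),
\]
is zero; this is clear in a symplectic basis.

Let $x,y,z$ be a basis of $L$ with dual basis $p,q,r$, and identify $x\wedge y\wedge z$ with $1$. For $(w_1,w_2,w_3,w_4)=(\hat x,\,x\circ y,\,\hat y,\,\hat z)$, formula \eqref{eq:omega} gives
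\begin{align*}
\omega_{12}&=r(x*x),&\omega_{13}&=r(x*y),&\omega_{23}&=r(y*y),\\
\omega_{34}&=p(y*z),&\omega_{24}&=p(x*z)-q(y*z),&\omega_{14}&=-q(x*z).
\end{align*}
On the other hand, expanding $y*z$ and $x*z$ in the basis gives
\begin{align*}
r\bigl(x*(y*z)\bigr)&=p(y*z)\,r(x*x)+q(y*z)\,r(x*y)+r(y*z)\,r(x*z),\\
r\bigl(y*(x*z)\bigr)&=p(x*z)\,r(x*y)+q(x*z)\,r(y*y)+r(x*z)\,r(y*z).
\end{align*}
Subtracting, we find
\begin{equation}\label{eq:key}
x\wedge y\wedge a(x,y,z)=\Pf(\hat x,\,x\circ y,\,\hat y,\,\hat z).
\end{equation}

If $\Pf=0$, then \eqref{eq:star} holds for all bases. It then holds for all triples, being linear in $z$ and trivial for dependent $x,y$. Conversely, \eqref{eq:star} implies that $\Pf$, as a functional on $\Lambda^4W$, kills $\hat x\wedge(x\circ y)\wedge\hat y\wedge\hat z$ for every basis. The two basis vectors of $W$ missing from this wedge are $x\circ z$ and $y\circ z$. So the isomorphism $\Lambda^4W\cong\Lambda^2W^*$ given by a generator of $\Lambda^6W$ takes it to a nonzero multiple of $pr\wedge qr$. By Lemma \ref{lem:span} these elements span, and $\Pf=0$.
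\end{proof}

\subsection{Resolvent to ring}

\begin{thm}[cf.~\cite{OD}, Theorem 8.3]\label{thm:res2ring}
Given a quadruple $(L,M,\theta,\phi)$ as in Theorem \ref{thm:quartic}, exactly one algebra on $L$ has $(M,\theta,\phi)$ as a resolvent.
\end{thm}
\begin{proof}
Condition \eqref{eq:res} says that $\omega_Q$ is the form $(w,w')\mapsto\theta(\phi(w)\wedge\phi(w'))$. This form factors through $M$, so its rank is at most $2$, and Proposition \ref{prop:main} applies.
\end{proof}

\subsection{Ring to resolvent}

With Proposition \ref{prop:main} in hand, the converse is the lattice argument of \cite{B3} and \cite{OD}.

\begin{thm}[cf.~\cite{B3}, Corollary 5; \cite{OD}, Theorem 8.4 and Corollary 8.6]\label{thm:ring2res}
Every algebra $Q$ on $L$ has a resolvent. If $Q$ is a Dedekind domain, the resolvent is unique up to isomorphism.
\end{thm}
\begin{proof}
Put $\omega=\omega_Q$. If $\omega=0$, take $M=R\oplus\Lambda^3L$ and $\phi=0$. In this case Proposition \ref{prop:main} shows that $Q=R\oplus L$ with $L^2=0$, which is not a domain.

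Otherwise the quotient $V$ of $W_K$ by the radical of $\omega$ has dimension $2$, and $\omega$ induces an isomorphism $\theta:\Lambda^2V\to\Lambda^3L_K$. Let $\phi:W\to V$ be the projection. For any resolvent, the map $W_K\to M_K$ is onto and has the radical as its kernel, so it identifies $M_K$ with $V$. The resolvents are therefore the lattices $M\subseteq V$ with
\[
M\supseteq M_0:=\phi(W)\qquad\text{and}\qquad\theta(\Lambda^2M)=\Lambda^3L .
\]
Now $\theta(\Lambda^2M_0)=\omega(\Lambda^2W)=\fc\,\Lambda^3L$ for a nonzero ideal $\fc\subseteq R$. If $M_0=\fb_1e_1\oplus\fb_2e_2$, then $M=\fc^{-1}\fb_1e_1\oplus\fb_2e_2$ is a resolvent. If $\fc=R$, then $M=M_0$ is the only one.

Finally, let $Q$ be Dedekind and put $L'=\fc^{-1}L$. On its symmetric tensors $\fc^{-2}W$, the form $\omega$ takes values in $\fc^{-3}\Lambda^3L=\Lambda^3L'$, so it defines an algebra $Q'$ on $L'$. The subring $R+\fc Q'$ is an algebra on $L$ with form $\omega$, so it is $Q$. Thus $Q'$ is integral over $Q$ and lies in its fraction field. Hence $Q'=Q$ and $\fc=R$.
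\end{proof}

\subsection{The resolvent as a cubic ring}\label{ss:ring}

The discriminant of a ternary form $\sum_{i\le j}a_{ij}x_ix_j$ is
\[
4a_{11}a_{22}a_{33}+a_{12}a_{13}a_{23}-a_{11}a_{23}^2-a_{22}a_{13}^2-a_{33}a_{12}^2 .
\]
A linear substitution $g$ multiplies it by $(\det g)^2$. This is a polynomial identity over $\ZZ$, and it holds because over $\QQ$ the discriminant is four times the determinant of the matrix of the form. So a quadratic map $L\to\Lambda^3L$ has a well-defined discriminant in $(\Lambda^3L)^{\otimes3}\otimes(\Lambda^3L)^{\otimes-2}=\Lambda^3L$. A quadruple $(L,M,\theta,\phi)$ therefore determines a cubic map
\[
\delta:M\to\Lambda^2M,\qquad\delta(v)=\theta^{-1}\disc\bigl(x\mapsto\theta(\phi(x)\wedge v)\bigr).
\]

\begin{defn}[cf.~\cite{WQ}, section 3; \cite{OD}, Theorem 8.7]
A \emph{cubic resolvent ring} of $Q$ is a cubic algebra $C$ with a resolvent $(C/R,\theta,\phi)$ of $Q$, such that $\delta$ is the cubic map $v\mapsto v\wedge v^2$ of $C$. Isomorphisms of pairs $(Q,C)$ are required to respect $\theta$ and $\phi$.
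\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Send $(Q,C)$ to $(Q/R,C/R,\theta,\phi)$. Given a quadruple, Theorem \ref{thm:res2ring} provides exactly one algebra $Q$ on $L$ satisfying \eqref{eq:res}, and Theorem \ref{thm:cubic} provides exactly one algebra $C$ on $M$ with cubic map $\delta$. So we have a bijection on isomorphism classes. Since each resolvent carries exactly one such $C$, the remaining assertions are Theorem \ref{thm:ring2res}.
\end{proof}

\begin{examp}
The sign of $\delta$ is a convention, and ours recovers the classical resolvent. Let $Q=R^4$ and $C=R^3$. Use the first three coordinate idempotents $e_i$ as a basis of $L$ and the first two $f_i$ as a basis of $M$, and set $\theta(f_1\wedge f_2)=e_1\wedge e_2\wedge e_3$. The map $(a,b,c,d)\mapsto(ab+cd,\,ac+bd,\,ad+bc)$ becomes
\[
\phi(x)=(x_1x_2-x_2x_3)f_1+(x_1x_3-x_2x_3)f_2 .
\]
Both sides of \eqref{eq:res} are then the form $x_2x_1\wedge x_3x_1+x_3x_2\wedge x_1x_2+x_1x_3\wedge x_2x_3$. For $v=v_1f_1+v_2f_2$ we get $\delta(v)=v_1v_2(v_2-v_1)\,f_1\wedge f_2$, which is $v\wedge v^2$.
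\end{examp}

\section{Conclusion}
Both parametrizations can be proved without writing down the rings they produce. For boxes, the only numerical input is the determinant \eqref{eq:det}. For quartic rings it is the identity \eqref{eq:key}, which yields the ring when read in one direction and the resolvent when read in the other. We do not know whether Bhargava's parametrization of quintic rings admits a similar treatment.

\begin{thebibliography}{99}

\bibitem{B1} M.~Bhargava, Higher composition laws I: A new view on Gauss composition, and quadratic generalizations, \emph{Ann. of Math.} \textbf{159} (2004), 217--250.

\bibitem{B3} M.~Bhargava, Higher composition laws III: The parametrization of quartic rings, \emph{Ann. of Math.} \textbf{159} (2004), 1329--1360.

\bibitem{DF} B.~N.~Delone and D.~K.~Faddeev, \emph{The Theory of Irrationalities of the Third Degree}, Transl. Math. Monographs 10, Amer. Math. Soc., 1964.

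\bibitem{Dias} E.~Dias, Construction of algebraic covers, arXiv:1709.03341.

\bibitem{GGS} W.~T.~Gan, B.~Gross and G.~Savin, Fourier coefficients of modular forms on $G_2$, \emph{Duke Math. J.} \textbf{115} (2002), 105--169.

\bibitem{HM} D.~Hahn and R.~Miranda, Quadruple covers of algebraic varieties, \emph{J. Algebraic Geom.} \textbf{8} (1999), 1--30.

\bibitem{HS} E.~Hodges and A.~A.~Swaminathan, A parametrization of $3$-class groups of quadratic rings over Dedekind domains, arXiv:2509.01722.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{Miranda} R.~Miranda, Triple covers in algebraic geometry, \emph{Amer. J. Math.} \textbf{107} (1985), 1123--1158.

\bibitem{OD} E.~M.~O'Dorney, Rings of small rank over a Dedekind domain and their ideals, \emph{Res. Math. Sci.} \textbf{3} (2016); arXiv:1508.02777.

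\bibitem{ODrefl} E.~M.~O'Dorney, Reflection theorems for number rings, arXiv:2107.04727.

\bibitem{WQ} M.~M.~Wood, Parametrizing quartic algebras over an arbitrary base, \emph{Algebra Number Theory} \textbf{5} (2011), 1069--1094.

\bibitem{W2nn} M.~M.~Wood, Parametrization of ideal classes in rings associated to binary forms, \emph{J. Reine Angew. Math.} \textbf{689} (2014), 169--199.

\end{thebibliography}

\end{document}
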